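\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}[theorem]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Lbar}{\overline{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}

\begin{document}

\title{Koszulness for $\overline{\mathcal{M}}_{0,n}$ via retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dotsenko's theorem that $H^\bullet(\overline{\mathcal{M}}_{0,n},\mathbb{Z})$ is a Koszul ring. The proof is an induction on the number of marked points, based on the fact that every boundary divisor is a retract of the moduli space. It uses neither a presentation of the ring nor Gr\"obner bases. The same argument applies to all genus zero components of the extended modular operad.
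\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about the moduli space $\Mbar_{0,n}$ of stable rational curves with $n$ marked points was obtained by adding the points one at a time. This is how Knudsen~\cite{Knu} constructed the space, and how Keel~\cite{Keel} computed its cohomology ring. Manin~\cite[Section~3.6.3]{Man} asked whether that ring is Koszul. The question matters in topology: for a simply connected formal space with Koszul cohomology, the rational homotopy Lie algebra can be read off from the cohomology by quadratic duality~\cite{Ber}. The purpose of this paper is to show that Koszulness, too, can be established one point at a time.

We first describe the existing proofs. After work of Iyudu~\cite{Iyu} on five and six points, the question was settled for all $n$, over the integers, by Dotsenko~\cite{Dot}. He chooses a particular presentation of the ring and a special ordering of monomials, and shows that the relations form a quadratic Gr\"obner basis by matching normal monomials with a basis of trees in the hypercommutative operad. That basis comes in turn from an operadic Gr\"obner basis. Coron~\cite{Cor} extended this strategy to supersolvable built lattices. As far as we know, these are the only proofs available for general $n$. Mastroeni and McCullough~\cite{MM} used Koszul filtrations to treat Chow rings of matroids, but their theorem concerns maximal building sets and, as they point out, does not cover $\Mbar_{0,n}$.

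Our proof of Dotsenko's theorem (Theorem~\ref{th:main}) runs as follows. As a module over the cohomology of $\Mbar_{0,n}$, the cohomology of $\Mbar_{0,n+1}$ is the sum of a free module with generators of weights $0$ and $1$ and of the cohomology rings of the boundary divisors of $\Mbar_{0,n}$, shifted by $1$. Each boundary divisor is a retract of $\Mbar_{0,n}$, and a retract of a Koszul ring has regularity zero over it. So, by induction, the new ring has regularity at most one over the old one, and this forces it to be Koszul. No monomials need to be ordered or counted.

The ingredients are all classical, and our contribution is to combine them. The module decomposition is due to Keel~\cite{Keel}, and the retractions are well known. Over a field, the statement about retracts of Koszul rings is due to Ohsugi, Herzog and Hibi~\cite[Proposition~1.4]{OHH}, building on work of Herzog~\cite{Her}. The criterion involving regularity one is due to Positselski~\cite{Pos}; see also \cite[Chapter~2, Section~5]{PP}. We prove both algebraic statements over $\ZZ$, which takes one paragraph each.

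The argument also applies to the genus zero components of the extended modular operad~\cite{LM}, the setting of Manin's original question. In this way we recover Coron's answer to that question (Theorem~\ref{th:heavy}), and along the way we prove the module decomposition without using Keel's work. We do not recover the quadratic Gr\"obner bases which \cite{Dot} and \cite{Cor} construct as their means of proving Koszulness.

Throughout the paper, varieties are complex, and $H(Y)$ stands for $H^\bullet(Y,\ZZ)$. When this ring is concentrated in even degrees, we grade it by \emph{weight}, that is, by half of the cohomological degree. A \emph{graded ring} is a commutative ring $A=\bigoplus_{j\ge0}A_j$ in which $A_0=\ZZ$ and each $A_j$ is a free abelian group of finite rank. We put $A_+=\bigoplus_{j>0}A_j$ and regard $\ZZ=A/A_+$ as an $A$-module. Modules are non-negatively graded, homomorphisms preserve weights, and $M(-d)_j=M_{j-d}$.

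\section{Recollections}

This section fixes the homological terminology and states the geometric facts that we use.

\subsection{Koszul rings and regularity}

\begin{definition}[Koszul ring]
A graded ring $A$ is \textsl{Koszul} if there is an exact sequence of graded $A$-modules
\[
\cdots\to A(-d)^{b_d}\to\cdots\to A(-2)^{b_2}\to A(-1)^{b_1}\to A\to\ZZ\to0 .
\]
\end{definition}

In other words, $\ZZ$ has a free resolution whose differentials are matrices with entries of weight one. Exactness at $A$ implies that $A$ is generated in weight one, so this agrees with the definition in~\cite{Dot}.

\begin{definition}[Regularity]
The \textsl{regularity} of an $A$-module $M$ is
\[
\reg_A M=\sup\{\,j-i : \Tor^A_i(M,\ZZ)_j\ne0\,\}.
\]
\end{definition}

Clearly $\reg_AA=0$ and $\reg_AM(-d)=\reg_AM+d$, and the regularity of a finite direct sum is the largest regularity of a summand. We need three more properties.
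\begin{itemize}
\item[(R1)] If $A$ is Koszul, then $\reg_A\ZZ=0$. To see this, compute $\Tor$ using the resolution above.
\item[(R2)] If $0\to N\to P\to M\to0$ is exact, then $\reg_AN\le\max(\reg_AP,\reg_AM+1)$. This follows from the exact sequence
\[
\Tor^A_{i+1}(M,\ZZ)\to\Tor^A_i(N,\ZZ)\to\Tor^A_i(P,\ZZ).
\]
\item[(R3)] If $M$ vanishes in weights less than $d$ and $\reg_AM\le d$, then $M$ is generated by $M_d$. Indeed, $M/A_+M=\Tor^A_0(M,\ZZ)$ is then concentrated in weight $d$.
\end{itemize}

\subsection{Moduli spaces of stable rational curves}

\subsubsection{Forgetful maps and boundary divisors}

The following facts go back to Knudsen~\cite{Knu}. For a finite set $S$ with $|S|\ge3$, stable rational curves with points marked by $S$ form a smooth irreducible projective variety $\Mbar_{0,S}$, which is a point when $|S|=3$. For $S'\subseteq S$ with $|S'|\ge3$, there is a morphism $\Mbar_{0,S}\to\Mbar_{0,S'}$ that forgets the other points and contracts the components that become unstable. Each unordered splitting $S=T\sqcup U$ with $|T|,|U|\ge2$ gives a \emph{boundary divisor}
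\begin{equation}\label{eq:boundary}
D_{T|U}\cong\Mbar_{0,T\sqcup\{*\}}\times\Mbar_{0,U\sqcup\{*\}},
\end{equation}
embedded in $\Mbar_{0,S}$ by gluing two curves at the points labelled $*$.

\subsubsection{Keel's construction}

Keel's theorem \cite[Theorems~1 and~2]{Keel} states that, for $n\ge3$, the forgetful map $\Mbar_{0,n+1}\to\Mbar_{0,n}$ factors as
\[
\Mbar_{0,n+1}=Y_m\to\cdots\to Y_1\to Y_0=\Mbar_{0,n}\times\PP^1\to\Mbar_{0,n},
\]
where $Y_{k+1}$ is the blow-up of $Y_k$ along a smooth subvariety of codimension two. Each of these centres projects isomorphically onto a boundary divisor of $\Mbar_{0,n}$, and each boundary divisor occurs once. (Keel blows up several disjoint centres at a time; we take them in succession.) We use only the following consequence, which is also found in~\cite{Keel} in the language of Chow groups.

\begin{proposition}\label{prop:Keel}
The cohomology of $\Mbar_{0,n}$ and of its boundary divisors is torsion-free and concentrated in even degrees. There is an isomorphism of $H(\Mbar_{0,n})$-modules
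\[
H(\Mbar_{0,n+1})\cong H(\Mbar_{0,n})\oplus H(\Mbar_{0,n})(-1)\oplus\bigoplus_D H(D)(-1),
\]
where $D$ runs over the boundary divisors of $\Mbar_{0,n}$, and the module structure on $H(D)$ is given by restriction.
\end{proposition}

\begin{proof}
Let $\beta\colon\widetilde Y\to Y$ be the blow-up of a smooth projective variety along a smooth subvariety $Z$ of codimension two. Let $\iota\colon E\to\widetilde Y$ be the exceptional divisor, and let $q\colon E\to Z$ be its projection. By \cite[Theorem~7.31]{Voi}, the map
\begin{equation}\label{eq:blowup}
H^\bullet(Y,\ZZ)\oplus H^{\bullet-2}(Z,\ZZ)\to H^\bullet(\widetilde Y,\ZZ),\qquad (y,z)\mapsto\beta^*y+\iota_*q^*z,
\end{equation}
is bijective. It is $H(Y)$-linear by the projection formula. Applying the K\"unneth formula to $Y_0$, and then \eqref{eq:blowup} to each blow-up, we obtain the decomposition, with $(-1)$ meaning a shift by two in cohomological degree. The first assertion follows from the decomposition by induction on $n$, using \eqref{eq:boundary} and the K\"unneth formula.
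\end{proof}

\begin{example}
The space $\Mbar_{0,4}=\PP^1$ has cohomology $A=\ZZ[x]/(x^2)$, and its boundary consists of three points. The surface $\Mbar_{0,5}$ is $\PP^1\times\PP^1$ blown up at three points, and $H(\Mbar_{0,5})\cong A\oplus A(-1)\oplus\ZZ(-1)^3$. This $A$-module is not free, but its regularity is one.
\end{example}

\section{Koszulness of integral cohomology}

We can now prove Dotsenko's theorem.

\begin{theorem}\label{th:main}
For every $n\ge3$, the ring $H^\bullet(\Mbar_{0,n},\ZZ)$ is Koszul.
\end{theorem}

\begin{proof}
The first two steps are purely algebraic: one bounds the regularity of a retract, and the other deduces Koszulness from a bound on regularity. The third step constructs the retractions, and the last one carries out the induction.

\smallskip

\noindent
\emph{Step I: retracts of Koszul rings.} We use Herzog's idea~\cite{Her} of tensoring two resolutions over the retract.

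\begin{lemma}\label{lm:retract}
Let $s\colon R\to A$ and $p\colon A\to R$ be homomorphisms of graded rings with $ps=\mathrm{id}_R$, and regard $R$ as an $A$-module via $p$. If $A$ is Koszul, then $\reg_AR=0$.
\end{lemma}

\begin{proof}
Let $G$ be a graded free resolution of $R$ over $A$, and let $F$ be a graded free resolution of $\ZZ$ over $R$ with $F_0=R$. The ring $R$ acts on $G$ via $s$, and $G\otimes_RF$ is a complex of free $A$-modules. Since $ps=\mathrm{id}_R$, the map $G\to R$ is $R$-linear for the usual action of $R$ on itself. Since $F$ is a bounded below complex of free $R$-modules, both of the $A$-linear maps
\[
G\otimes_RF\to R\otimes_RF=F\to\ZZ
\]
are quasi-isomorphisms. Thus $G\otimes_RF$ is a free resolution of $\ZZ$ over $A$. Put $\overline G=\ZZ\otimes_AG$ and $\overline F=\ZZ\otimes_RF$. The ideal $R_+$ annihilates $\overline G$, so $\Tor^A(\ZZ,\ZZ)$ is the homology of
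\[
\overline G\otimes_RF=\overline G\otimes_\ZZ\overline F .
\]
The image of $F_1\to F_0$ is $R_+$, so the map $\overline F_1\to\overline F_0$ is zero, and $\overline F_0=\ZZ$ is a direct summand of the complex $\overline F$. Hence $\Tor^A_i(R,\ZZ)=H_i(\overline G)$ is a graded direct summand of $\Tor^A_i(\ZZ,\ZZ)$, and (R1) gives the result.
\end{proof}

\smallskip

\noindent
\emph{Step II: extensions of regularity one.} The next lemma is an integral version of Positselski's criterion~\cite{Pos}.

\begin{lemma}\label{lm:extension}
Let $A\to B$ be a homomorphism of graded rings. If $A$ is Koszul and $\reg_AB\le1$, then $B$ is Koszul.
\end{lemma}

\begin{proof}
We resolve $\ZZ$ over $B$, measuring the regularity of the syzygies over~$A$. More precisely, we construct $B$-modules $N^0,N^1,\ldots$ such that $N^d$ vanishes in weights less than $d$, its weight components are free abelian groups of finite rank, and $\reg_AN^d\le d$. By (R1), we may take $N^0=\ZZ$. Suppose that $N^d$ has been constructed. By (R3), it is generated by its component of weight $d$ over $A$, and hence over $B$. A $\ZZ$-basis of that component gives an exact sequence of $B$-modules
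\[
0\to N^{d+1}\to B(-d)^{b_d}\to N^d\to0,
\]
which defines $N^{d+1}$. The surjection is bijective in weight $d$, so $N^{d+1}$ vanishes in weights less than $d+1$. The components of $N^{d+1}$ are subgroups of free abelian groups of finite rank, so they are free of finite rank. Finally, (R2) gives
\[
\reg_AN^{d+1}\le\max(\reg_AB+d,\ \reg_AN^d+1)\le d+1 .
\]
Splicing these short exact sequences together, we obtain the resolution required in the definition of a Koszul ring.
\end{proof}

\smallskip

\noindent
\emph{Step III: retractions onto boundary divisors.} These are supplied by the forgetful maps.

\begin{lemma}\label{lm:divisor}
For every boundary divisor $D\subset\Mbar_{0,n}$, there is a morphism $r\colon\Mbar_{0,n}\to D$ that restricts to the identity on $D$.
\end{lemma}

\begin{proof}
Let $D=D_{T|U}$. Choose $a\in T$ and $b\in U$, and consider the pair of forgetful maps
\[
r\colon\Mbar_{0,n}\to\Mbar_{0,T\sqcup\{b\}}\times\Mbar_{0,U\sqcup\{a\}}.
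\]
Renaming the extra label in each factor to $*$, we identify the target with $D$ by~\eqref{eq:boundary}. A point of $D$ is a curve glued from two stable curves $C_T$ and $C_U$. When we forget the points of $U\setminus\{b\}$, the whole of $C_U$ is contracted, and $b$ lands at the gluing point of $C_T$. So the first coordinate of $r$ returns $C_T$. By symmetry, the second returns $C_U$.
\end{proof}

\smallskip

\noindent
\emph{Step IV: induction.} The ring $H(\Mbar_{0,3})=\ZZ$ is Koszul. Suppose that $A=H(\Mbar_{0,n})$ is Koszul, and put $B=H(\Mbar_{0,n+1})$. For each boundary divisor $D\subset\Mbar_{0,n}$, Lemma~\ref{lm:divisor} shows that the restriction map $A\to H(D)$ has a section $r^*$, which is a homomorphism of graded rings. By Lemma~\ref{lm:retract}, we have $\reg_AH(D)=0$. Proposition~\ref{prop:Keel} now gives $\reg_AB\le1$, and $B$ is Koszul by Lemma~\ref{lm:extension}.
\end{proof}

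The applications to loop spaces in~\cite{Dot} use coefficients in $\mathbb{Q}$ and in finite fields. Koszulness with those coefficients follows at once.

\begin{corollary}
For every unital commutative ring $\Bbbk$, the $\Bbbk$-algebra $H^\bullet(\Mbar_{0,n},\Bbbk)$ is Koszul.
\end{corollary}

\begin{proof}
Since $H(\Mbar_{0,n})$ is torsion-free, this algebra is $H(\Mbar_{0,n})\otimes\Bbbk$. In each weight, the augmented linear resolution of $\ZZ$ is a finite exact complex of free abelian groups. It therefore splits, and stays exact after tensoring with $\Bbbk$.
\end{proof}

\section{Generalisations}

Nothing in this section is needed for Theorem~\ref{th:main}. We begin with a general statement about blow-ups that follows from Steps I and II.

\begin{proposition}\label{prop:blowup}
Let $Y$ be a smooth connected projective variety whose cohomology is torsion-free, concentrated in even degrees, and Koszul. If a smooth subvariety $Z$ of codimension two is a retract of $Y$, then the cohomology of the blow-up of $Y$ along $Z$ has the same three properties.
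\end{proposition}

\begin{proof}
The ring $H(Z)$ is a retract of $H(Y)$, so it is torsion-free and even. By \eqref{eq:blowup}, the cohomology of the blow-up is the $H(Y)$-module $H(Y)\oplus H(Z)(-1)$, and Lemmas~\ref{lm:retract} and~\ref{lm:extension} apply.
\end{proof}

The restriction on the codimension is necessary. The cohomology of $(\PP^1)^3$ blown up at a point has generators $x,y,z,e$, and its quadratic relations are spanned by $x^2$, $y^2$, $z^2$, $ex$, $ey$, $ez$. These do not force any power of $e$ to vanish, so the ring is not even quadratic.

We turn to the genus zero components of the extended modular operad~\cite{LM,Man}. Call a finite set $S$ of labels, each declared \emph{heavy} or \emph{light}, \emph{admissible} if $|S|\ge3$ and at least two labels are heavy. The component $\Lbar_{0,S}$ is Hassett's moduli space of weighted stable rational curves in which heavy points have weight $1$ and light points have a very small weight. It is equal to $\Mbar_{0,S}$ if all labels are heavy, and is a point if $|S|=3$. We use the following standard facts~\cite{Has,Man}.
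\begin{itemize}
\item The variety $\Lbar_{0,S}$ is smooth, irreducible and projective, and it has a forgetful map to $\Lbar_{0,S'}$ for each admissible $S'\subseteq S$.
\item For a light label $\ell\notin S$, the map $\Lbar_{0,S\sqcup\{\ell\}}\to\Lbar_{0,S}$ is the universal curve.
\item The boundary divisors are the products $\Lbar_{0,T\sqcup\{*\}}\times\Lbar_{0,U\sqcup\{*\}}$, where $*$ is heavy, $S=T\sqcup U$, and both $T\sqcup\{*\}$ and $U\sqcup\{*\}$ are admissible.
\item The nodes of a curve correspond bijectively to the boundary divisors containing its moduli point. Near the node corresponding to $D$, the universal curve is given analytically by $yz=t$, where $t$ is a local equation of $D$.
\end{itemize}

The following result was first proved by Coron~\cite{Cor}, using Gr\"obner bases.

\begin{theorem}\label{th:heavy}
For every admissible $S$, the ring $H^\bullet(\Lbar_{0,S},\ZZ)$ is torsion-free, concentrated in even degrees, and Koszul.
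\end{theorem}

\begin{proof}
Put $X=\Lbar_{0,S}$, and let $\pi\colon C\to X$ be the universal curve. We first establish the analogue of Proposition~\ref{prop:Keel}.

\begin{lemma}\label{lm:curve}
There is an isomorphism of $H(X)$-modules
\[
H^\bullet(C,\ZZ)\cong H^\bullet(X,\ZZ)\oplus H^{\bullet-2}(X,\ZZ)\oplus\bigoplus_DH^{\bullet-2}(D,\ZZ),
\]
where $D$ runs over the boundary divisors of $X$.
\end{lemma}

\begin{proof}
Let $\Sigma\subset C$ be the section given by one of the marked points. For a boundary divisor $D$, write $\pi^*D=E_D+E'_D$, where the two summands are swept out by the two sides of the corresponding node. The class of $E_D$ in cohomology with supports in $\pi^{-1}(D)$ defines a morphism $\ZZ_D[-2]\to R\pi_*\ZZ_C$ in the derived category of sheaves on $X$. Together with the classes $1$ and $[\Sigma]$, these morphisms give
\[
\varphi\colon\ZZ_X\oplus\ZZ_X[-2]\oplus\bigoplus_D\ZZ_D[-2]\to R\pi_*\ZZ_C .
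\]
The map induced by $\varphi$ on hypercohomology is $H(X)$-linear, so it is enough to show that $\varphi$ is a quasi-isomorphism on stalks. By proper base change, this means that for each $x\in X$, the classes $1$, $[\Sigma]$, and $[E_D]$ for $D\ni x$ restrict to a basis of $H(C_x)$.

The fibre $C_x$ is a tree of projective lines. Its cohomology has a basis consisting of $1$ and classes $e_u$ of degree two, dual to the components $u$. The class $[\Sigma]$ restricts to a single $e_{u_0}$. Let $u\subset E_D$ and $u'\subset E'_D$ be the components meeting at the node corresponding to $D$. The equation $yz=t$ shows that $E_D$ has degree $1$ on $u'$, and $E_D$ misses the other components on that side of the node. Likewise, $E'_D$ has degree $1$ on $u$ and misses the other components on the side of $u$. As $E_D+E'_D$ has degree zero on every component, $[E_D]$ restricts to $e_{u'}-e_u$. The dual graph is a tree, so these differences, one for each edge, form a basis of $H^2(C_x,\ZZ)$ together with $e_{u_0}$.
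\end{proof}

Every boundary divisor $D$ is a retract of $X$, by the proof of Lemma~\ref{lm:divisor} with $a$ and $b$ chosen heavy. Suppose that the theorem holds for $X$. Then each $H(D)$ is torsion-free and even, and Lemma~\ref{lm:curve} shows that $H(C)$ is too. Lemmas~\ref{lm:retract} and~\ref{lm:curve} give $\reg_{H(X)}H(C)\le1$, so $H(C)$ is Koszul by Lemma~\ref{lm:extension}. Thus the theorem passes from $S$ to $S\sqcup\{\ell\}$ for a light label $\ell$. Every admissible set is obtained by adding light labels either to a set of at least three heavy labels, which is covered by Proposition~\ref{prop:Keel} and Theorem~\ref{th:main}, or to an admissible set of three labels, for which the space is a point.
\end{proof}

The universal curve over $\Mbar_{0,n}$ is $\Mbar_{0,n+1}$~\cite{Knu}. So Lemma~\ref{lm:curve}, with all labels heavy, gives a second proof of Proposition~\ref{prop:Keel}, and Theorem~\ref{th:main} can be obtained without Keel's construction.

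Decompositions of the same shape are known for Chow rings of matroids~\cite{BHMPW}, and blow-ups in codimension two are used by Coron, Ferroni and Li~\cite{CFL} to prove $\gamma$-positivity for flag building sets. In that generality, the relevant strata need not be retracts. However, we used the retractions only to show that the cohomology of each centre has regularity zero. It would be interesting to know for which building sets this weaker property holds.

\begin{thebibliography}{99}

\bibitem{Ber} A.~Berglund, \emph{Koszul spaces}, Trans. Amer. Math. Soc. \textbf{366} (2014), 4551--4569.

\bibitem{BHMPW} T.~Braden, J.~Huh, J.~P.~Matherne, N.~Proudfoot, and B.~Wang, \emph{A semi-small decomposition of the Chow ring of a matroid}, Adv. Math. \textbf{409} (2022), 108646.

\bibitem{Cor} B.~Coron, \emph{Supersolvability of built lattices and Koszulness of generalized Chow rings}, arXiv:2302.13072.

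\bibitem{CFL} B.~Coron, L.~Ferroni, and S.~Li, \emph{Matroid analogues of Gal's conjecture}, arXiv:2604.04550.

\bibitem{Dot} V.~Dotsenko, \emph{Homotopy invariants for $\overline{\mathcal{M}}_{0,n}$ via Koszul duality}, Invent. Math. \textbf{228} (2022), 77--106; arXiv:1902.06318.

\bibitem{Has} B.~Hassett, \emph{Moduli spaces of weighted pointed stable curves}, Adv. Math. \textbf{173} (2003), 316--352.

\bibitem{Her} J.~Herzog, \emph{Algebra retracts and Poincar\'e-series}, Manuscripta Math. \textbf{21} (1977), 307--314.

\bibitem{Iyu} N.~Iyudu, \emph{On Koszulity in homology of moduli spaces of stable $n$-pointed curves of genus zero}, arXiv:1304.6343.

\bibitem{Keel} S.~Keel, \emph{Intersection theory of moduli space of stable $n$-pointed curves of genus zero}, Trans. Amer. Math. Soc. \textbf{330} (1992), 545--574.

\bibitem{Knu} F.~F.~Knudsen, \emph{The projectivity of the moduli space of stable curves, II: The stacks $M_{g,n}$}, Math. Scand. \textbf{52} (1983), 161--199.

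\bibitem{LM} A.~Losev and Yu.~I.~Manin, \emph{Extended modular operad}, in: Frobenius manifolds, Aspects Math. E36, Vieweg, 2004, 181--211.

\bibitem{Man} Yu.~I.~Manin, \emph{Moduli stacks $\overline{L}_{g,S}$}, Mosc. Math. J. \textbf{4} (2004), 181--198.

\bibitem{MM} M.~Mastroeni and J.~McCullough, \emph{Chow rings of matroids are Koszul}, Math. Ann. \textbf{387} (2023), 1819--1851.

\bibitem{OHH} H.~Ohsugi, J.~Herzog, and T.~Hibi, \emph{Combinatorial pure subrings}, Osaka J. Math. \textbf{37} (2000), 745--757.

\bibitem{PP} A.~Polishchuk and L.~Positselski, \emph{Quadratic algebras}, University Lecture Series 37, Amer. Math. Soc., 2005.

\bibitem{Pos} L.~Positselski, \emph{Koszul property and Bogomolov's conjecture}, arXiv:1405.0965, section ``Morphisms of graded algebras and Koszulity''.

\bibitem{Voi} C.~Voisin, \emph{Hodge theory and complex algebraic geometry I}, Cambridge Studies in Advanced Mathematics 76, Cambridge University Press, 2002.

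\end{thebibliography}

\end{document}
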